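# A TRIANGULAR FORMULA FOR THE LOCAL TIMES OF MARKOV CHAINS AND SHARP LARGE DEVIATION BOUNDS AT FINITE TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the joint density of the local times of a continuous-time Markov chain as a mixture of products of gamma densities, in which the Donsker–Varadhan functional $I$ appears as an explicit factor. The formula comes from Gaussian elimination and does not need reversibility. We deduce (1) a pointwise bound on the density with the best possible constant, and a local limit theorem that is uniform in the generator; (2) a bound on the exponential moments of $I$, evaluated at the local times, that depends only on the number of sites and is asymptotically sharp; and (3) the exact range of box sizes in which the upper bound in Varadhan's lemma holds for a large class of measurable functionals of rescaled random walk local times. These results strengthen those of Brydges, van der Hofstad and König.

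## 1. Introduction

Consider a Markov chain $(X_t)_{t\ge0}$ with conservative generator $A$ on a countable set $\Lambda$, started at $a$ under $\mathbb P_a$. Its local times and its range are
$$\ell_T(x)=\int_0^T \mathbf 1_{\{X_s=x\}}\,ds,\qquad R_T=\{X_s:s\le T\}.$$
Fix a finite set $S\subseteq\Lambda$ with $n$ elements, and let $a\in S$. We work on the event $\{R_T\subseteq S\}$, so from now on $A$ denotes the $S\times S$ submatrix of the generator. The large deviations of $\ell_T/T$ are governed by the Donsker–Varadhan functional [5],
$$I(l)=\sup_{g:S\to(0,\infty)}\ \sum_{x\in S}l_x\frac{(-Ag)_x}{g_x},\qquad l\in[0,\infty)^S. \tag{1.1}$$
It is nonnegative and homogeneous, so that $I(\ell_T)=T\,I(\ell_T/T)$. It does not change if sites with $l_x=0$ are removed from $S$. For symmetric $A$ it equals $\langle\sqrt l,-A\sqrt l\rangle$.

Brydges, van der Hofstad and König [3, Theorem 2.1] identified the density of $\ell_T$ on each event $\{R_T=R,\ X_T=b\}$. Their formula applies a determinant of differential operators to an oscillatory integral. For symmetric $A$ and $T\ge1$ they deduced [3, Theorem 3.6] that every measurable set $\Gamma$ of probability measures on $S$ satisfies
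$$\log\mathbb P_a(\ell_T/T\in\Gamma,\ R_T\subseteq S)\le -T\inf_\Gamma I+n\log(\sqrt{8e}\,\eta_ST)+\log n+\frac n{4T}, \tag{1.2}$$
where $\eta_S\geq 1$ bounds the total jump rates inside $S$. Expansions of the density into positive terms are given in [6, 8]. Its asymptotics for a fixed chain were recently determined in [11].

We give a formula for the density that yields sharp estimates simultaneously for all chains and all times. Its main consequence is the inequality
$$\mathbb E_a\big[e^{(1-\varepsilon)I(\ell_T)}\mathbf 1_{\{R_T\subseteq S\}}\big]\le n^2\Big(\frac{1+7\varepsilon^{1/3}}{\varepsilon}\Big)^{n-1},\qquad 0<\varepsilon\le1. \tag{1.3}$$
Neither $T$ nor $A$ appears on the right, and $A$ need be neither reversible nor irreducible. No bound smaller than $\varepsilon^{-(n-1)}$ is possible. In particular:

1. (1.2) holds for every generator, with an error term that depends only on $n$ and $T\inf_\Gamma I$.
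2. The error in the Varadhan bound for arbitrary measurable functionals is determined to leading order, for general generators and for symmetric ones.
3. For simple random walk in a box of side $\alpha_T$ in $\mathbb Z^d$, the condition $\alpha_T\ll(T/\log T)^{1/(d+2)}$ of [3] can be relaxed to $\alpha_T\ll T^{1/(d+2)}$, under a mild condition on the functional. It can be relaxed no further.

We expect that (1.3) holds with exactly $\varepsilon^{-(n-1)}$ on the right, but we do not prove this.

Section 2 contains the density formula, Theorem 2.1. The estimates, Theorems 3.1, 3.2 and 3.7, are proved in Section 3. Section 4 describes earlier work and the connection with the Ray–Knight theorem.

## 2. The density of the local times

Put $q_x=-A_{xx}$, and let $B$ be the off-diagonal part of $A$. We identify a vector $V$ with the corresponding diagonal matrix, and write $M_U$ for the principal submatrix of $M$ on $U$. For $R\subseteq S$, let $\mathcal M_T^+(R)$ be the set of $l$ that are positive on $R$, vanish off $R$, and have sum $T$. It carries the measure $\sigma_T$ defined by $d^Rl=dT\,\sigma_T(dl)$.

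Fix the endpoint $b\in S$. We assume:

**(C)** From every site of $S$ there is a path to $b$ inside $S$ along which all rates are positive.

This costs nothing, since on $\{R_T\subseteq S,\ X_T=b\}$ the other sites are not visited and may be deleted.

Label the sites $1,\dots,n$ in any order with $b=n$. Define polynomials in $z=(z_1,\dots,z_{n-1})$ by $B^{(1)}=B$ and
$$B^{(x+1)}_{yw}=B^{(x)}_{yw}+B^{(x)}_{yx}\,z_x\,B^{(x)}_{xw},\qquad y,w>x,$$
and put
$$L_x=B^{(x)}_{xx},\qquad G_n=1,\qquad G_x=z_x\sum_{y>x}B^{(x)}_{xy}G_y\quad(x<n). \tag{2.1}$$
All coefficients are nonnegative, and $L_x$ involves only $z_1,\dots,z_{x-1}$. The polynomial $B^{(x)}_{xy}$ is nonzero when some path from $x$ to $y$ has all its intermediate sites below $x$. Hence (C) implies that $\sum_{y>x}B^{(x)}_{xy}$ and $G_x$ are nonzero for $x<n$.

For $u\in(0,\infty)^{n-1}$, with the convention $u_n=0$, set
$$V_x(u)=q_x-u_x-L_x(1/u),\qquad g_x(u)=G_x(1/u). \tag{2.2}$$
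Operations on vectors are coordinatewise. Finally, let $\gamma_{k,v}(t)=v^kt^{k-1}e^{-vt}/(k-1)!$ for $k\ge1$, and $\gamma_{0,v}=0$.

**Theorem 2.1 (Triangular formula for the density).** *Assume (C), and let $a,b\in R\subseteq S$. For every $T>0$ and every bounded measurable $F$,*
$$\mathbb E_a\big[F(\ell_T)\mathbf 1_{\{X_T=b,\,R_T=R\}}\big]=\int_{\mathcal M_T^+(R)}F(l)\,\rho^{(R)}_{ab}(l)\,\sigma_T(dl), \tag{2.3}$$
*where, for every choice of $u\in(0,\infty)^{n-1}$,*
$$\rho^{(R)}_{ab}(l)=g_a(u)\,e^{-\langle V(u),l\rangle}\ \mathbf E\Big[\prod_{x\in R\setminus\{b\}}\gamma_{K_x,u_x}(l_x)\prod_{x\in S\setminus R}\mathbf 1_{\{K_x=0\}}\Big]. \tag{2.4}$$
*Here $K$ is a random vector in $\mathbb N_0^{n-1}$ with generating function*
$$\mathbf E\prod_{x<n}s_x^{K_x}=\frac{G_a(s/u)}{G_a(1/u)}\,\exp\Big(\sum_{y}l_y\big[L_y(s/u)-L_y(1/u)\big]\Big). \tag{2.5}$$
*Moreover,*
$$\sup_u\,\langle V(u),l\rangle=I(l),\qquad l\in[0,\infty)^S. \tag{2.6}$$

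By (2.5), $K$ is the sum of a bounded vector and an independent compound Poisson vector. The formula is triangular in the sense that the law of $(K_x,\dots,K_{n-1})$ depends on $l$ only through $l_{x+1},\dots,l_n$. If $u$ is a maximizer in (2.6), the exponential in (2.4) is exactly $e^{-I(l)}$. Other choices of $u$ will also be needed.

The proof rests on two lemmas. We write $\delta_b$ for the indicator vector of $b$.

**Lemma 2.2.** *Let $V\in\mathbb R^S$ and $M=-A-V$.*

*(i) Suppose that $Mg\ge0$ for some $g>0$. Then $V=V(u)-p\delta_b$ for a unique $u\in(0,\infty)^{n-1}$ and some $p\ge(Mg)_b/g_b$, and $g(u)\le g/g_b$. If $Mg=0$, then $p=0$ and $g(u)=g/g_b$.*

*(ii) Suppose that $V=V(u)-p\delta_b$. Then $Mg(u)=p\delta_b$. The leading principal minors of $M$ are $u_1\cdots u_x$ for $x<n$, and $\det M=u_1\cdots u_{n-1}p$.*

**Proof.** Perform Gaussian elimination on $M$. Suppose that the first $x-1$ pivots $u_1,\dots,u_{x-1}$ are positive. The remaining matrix on $\{x,\dots,n\}$ is then $M^{(x)}=\operatorname{diag}(q-V)-B^{(x)}(1/u)$, and the next pivot is $q_x-V_x-L_x(1/u)$. Call it $u_x$ if $x<n$, and $p$ if $x=n$. For any vector $g$ and any $x<n$,
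$$(M^{(x)}g)_x=u_xg_x-\sum_{y>x}B^{(x)}_{xy}g_y, \tag{2.7}$$
and, if $u_x>0$,
$$(M^{(x+1)}g)_y=(M^{(x)}g)_y+B^{(x)}_{yx}u_x^{-1}(M^{(x)}g)_x,\qquad y>x. \tag{2.8}$$

If $g>0$ and $M^{(x)}g\ge0$, then (2.7) and (C) give $u_x>0$, and (2.8) gives $M^{(x+1)}g\ge0$. Induction yields $u>0$ and $pg_b\ge(Mg)_b$. Comparing (2.7) with (2.1), downward from $x=n$, gives $g(u)\le g/g_b$. If $Mg=0$, the bounds on $p$ and $g(u)$ are equalities. This proves (i).

For $g=g(u)$, the recursion (2.1) says that (2.7) vanishes for all $x<n$. Then (2.8) gives $Mg=p\delta_b$. Leading principal minors are products of pivots, which proves (ii). □

Apply (i) with $V=0$ and $g\equiv1$. We obtain a vector $\bar u>0$ and a number $\bar p\ge0$ such that
$$V(\bar u)=\bar p\,\delta_b,\qquad g(\bar u)\le1. \tag{2.9}$$

Let $P$ be a polynomial in $z$ with nonnegative coefficients. Define $c_k(l)$ by
$$P(z)\exp\Big(\sum_yl_yL_y(z)\Big)=\sum_{k\in\mathbb N_0^{n-1}}c_k(l)z^k.$$
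For $b\in R\subseteq S$ and $l$ vanishing off $R$, put
$$\rho_P^{(R)}(l)=e^{-\langle q,l\rangle}\sum_{k:\ \operatorname{supp}k=R\setminus\{b\}}c_k(l)\prod_{x\in R\setminus\{b\}}\frac{l_x^{k_x-1}}{(k_x-1)!}. \tag{2.10}$$
The coefficients $c_k(l)$ are summable and increase with $l$. So the series converges locally uniformly, and $\rho_P^{(R)}$ is continuous on $[0,\infty)^R$.

**Lemma 2.3.** *If $V=V(u)-p\delta_b$ with $p>0$, then*
$$\sum_{R\ni b}\int_{(0,\infty)^R}e^{\langle V,l\rangle}\rho_P^{(R)}(l)\,d^Rl=\frac{P(1/u)}p.$$

**Proof.** Let $\beta_0$ be the unit mass at $0$, and let $\beta_k(dt)=t^{k-1}dt/(k-1)!$ for $k\geq 1$. Then $\int e^{-vt}\beta_k(dt)=v^{-k}$. The left side of the claim equals
$$\int\exp\Big(-pl_n-\sum_{x<n}u_xl_x-\sum_yl_yL_y(1/u)\Big)\sum_kc_k(l)\prod_{x<n}\beta_{k_x}(dl_x)\,dl_n.$$
All terms are nonnegative, and we integrate in the order $x=1,2,\dots$.

Suppose that the first $x-1$ steps have substituted $z_w=1/u_w$, for $w<x$, in the generating function of the $c_k$. Its factor $e^{l_xL_x(z)}$ has then become $e^{l_xL_x(1/u)}$, which cancels the matching term in the exponent. The coefficients that remain do not depend on $l_x$. Integration over $l_x$ therefore produces $u_x^{-k_x}$, and summation over $k_x$ substitutes $z_x=1/u_x$. At the end we are left with $P(1/u)\int_0^\infty e^{-pl_n}dl_n$. □

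**Proof of Theorem 2.1.** We show that $\rho^{(R)}_{ab}=\rho^{(R)}_P$ with $P=G_a$.

*Step 1: Laplace transforms.* Let all coordinates of $V$ be negative, and put $M=-A-V$. Lemma 2.2(i) with $g\equiv1$ shows that $V=V(u)-p\delta_b$ with $p>0$. By the Feynman–Kac formula and Lemma 2.2(ii),
$$\int_0^\infty\mathbb E_a\big[e^{\langle V,\ell_T\rangle}\mathbf 1_{\{X_T=b,\,R_T\subseteq S\}}\big]dT=(M^{-1})_{ab}=\frac{G_a(1/u)}p. \tag{2.11}$$
Lemma 2.3 and the uniqueness of Laplace transforms now give, for each $R$,
$$\int_0^\infty\mathbb P_a(\ell_T\in dl,\ X_T=b,\ R_T=R)\,dT=\rho_P^{(R)}(l)\,d^Rl.$$

*Step 2: Fixed time.* Since $\sum_x\ell_T(x)=T$, it follows that (2.3) holds for almost every $T$. If $F$ is bounded and continuous on $[0,\infty)^S$, both sides of (2.3) are continuous in $T$. For the left side this holds because the chain almost surely does not jump at a given time. For the right side it follows from the continuity of $\rho_P^{(R)}$. Hence (2.3) holds for all $T$, and then for all bounded measurable $F$.

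*Step 3: The free parameter.* By (2.5),
$$c_k(l)=g_a(u)\,e^{\sum_yl_yL_y(1/u)}\,u^k\,\mathbf P(K=k).$$
Inserting this in (2.10) gives (2.4). By Lemma 2.2, the vectors $V(u)$ are exactly the vectors $-Ag/g$ with $g>0$. This gives (2.6). □

We need a second expression, which splits the factor $G_a$ into monomials. For $W\subseteq S$ containing $a$ and $b$, let $h_W$ be the sum, over the self-avoiding paths from $a$ to $b$ with vertex set $W$, of the product of the rates along the path. For $a=b$ this means that $h_{\{b\}}=1$ and all other $h_W$ vanish.

For each $W$, choose a labelling in which the sites of $S\setminus W$ come first and $b$ comes last. *In that labelling*, define
$$\rho_W^{(R)}=\rho_P^{(R)}\ \text{ with }\ P=h_W\prod_{x\in W\setminus\{b\}}z_x,\qquad\text{and}\qquad w_W=h_W\prod_{x\in W\setminus\{b\}}\bar u_x^{-1}.$$

**Proposition 2.4.** *We have $\rho^{(R)}_{ab}=\sum_{W\subseteq R}\rho^{(R)}_W$ and $\sum_Ww_W\le1$.*

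**Proof.** Expand a cofactor of $M=-A-V$ according to the cycle of the permutation that contains $b$. With Lemma 2.2(ii), this gives
$$(M^{-1})_{ab}=\sum_Wh_W\frac{\det M_{S\setminus W}}{\det M}=\frac1p\sum_Wh_W\prod_{x\in W\setminus\{b\}}u_x^{-1}.$$
In each term, $u$ is computed in the labelling attached to $W$. The number $p=\det M/\det M_{S\setminus\{b\}}$ is the same in all these labellings.

The first assertion follows from (2.11), Lemma 2.3, uniqueness of Laplace transforms and continuity. Note that $\rho_W^{(R)}=0$ unless $W\subseteq R$. For the second assertion, take $V=-\delta_b$. Then $u=\bar u$ in every labelling, so $\sum_Ww_W=g_a(\bar u)\le1$ by (2.9). □

## 3. Large deviation bounds for the local times

We estimate the density pointwise in Section 3.1, prove (1.3) and draw its consequences in Section 3.2, and treat growing boxes in Section 3.3. Throughout, $N=n-1$.

### 3.1. Pointwise estimates for the density

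Here we take $S=R$. If (C) fails for $R$, the density vanishes.

**Theorem 3.1 (Size of the density).** *Assume (C), and let $l\in(0,\infty)^S$. For $g>0$, put $V=-Ag/g$ and $D=\det(-A-V)_{S\setminus\{b\}}$.*

*(i) For every $g>0$,*
$$\rho^{(S)}_{ab}(l)\le\frac{g_a}{g_b}\,e^{-\langle V,l\rangle}\Big(\frac{D}{(2e)^N\prod_{x\ne b}l_x}\Big)^{1/2}. \tag{3.1}$$
*The constant $2e$ cannot be increased, even at the price of a factor $e^{o(n)}$.*

*(ii) Suppose that $g$ attains the supremum in (1.1), and write $V=V(u)$. Let $H$ be the Hessian of $\varphi\mapsto\sum_{x,y}l_xB_{xy}e^{\varphi_y-\varphi_x}$ at $\varphi=\log g$, in the variables $(\varphi_x)_{x\ne b}$. For fixed $n$, as $\min_{x\ne b}u_xl_x\to\infty$,*
$$\rho^{(S)}_{ab}(l)=(1+o(1))\,\frac{g_a}{g_b}\,e^{-I(l)}\frac{D}{\sqrt{(2\pi)^N\det H}}, \tag{3.2}$$
*uniformly in $A$, $l$, $a$ and $b$. Moreover, $1\le\det H/(D\prod_{x\neq b}l_x)\le C_n$, where $C_n$ depends only on $n$.*

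In the regime of (ii), the bound (3.1) is therefore accurate up to a factor that depends only on $n$. For a fixed irreducible chain and $l=T\mu$, it gives the true order $T^{-N/2}e^{-I(l)}$, whereas [3, Proposition 3.1] gives $e^{-I(l)}$.

**Proof.** (i) By Lemma 2.2, $V=V(u)$, $g_a/g_b=g_a(u)$ and $D=\prod_{x<n}u_x$. Maximizing over $vt$ shows that $\gamma_{k,v}(t)\le a_k\sqrt{v/t}$, where
$$a_k=\frac{(k-\frac12)^{k-1/2}e^{-(k-1/2)}}{(k-1)!}.$$
By concavity, $\log(a_{k+1}/a_k)=\int_{k-1/2}^{k+1/2}\log s\,ds-\log k\le0$. Hence $a_k\le a_1=(2e)^{-1/2}$, and (3.1) follows from (2.4).

For optimality, take the directed cycle $1\to2\to\dots\to n\to1$ with unit rates, and let $a=1$, $b=n$, $l\equiv\frac12$ and $g\equiv1$. The right side of (3.1) is $e^{-N/2}$. The single path $1\to\dots\to n$ contributes $e^{-n/2}$ to the left side.

(ii) Put $j_x=u_xl_x$. Write $K=K'+K''$ according to the two factors in (2.5). The degrees of the polynomials (2.1) are bounded in terms of $n$ alone. Hence so are $K'$ and the jumps of the compound Poisson vector $K''$.

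Regard $-\langle V(u),l\rangle$ as a function of $\log u$. Its gradient is $j-\mathbf EK''$, which vanishes by (2.6). Its Hessian is $\tilde H=\operatorname{diag}(j)+\operatorname{Cov}K''$. Let $\Sigma$ be the covariance matrix of $(K''_x/\sqrt{j_x})_{x<n}$. Since the jumps are bounded and $\mathbf EK''=j$, the matrix $\Sigma$ is bounded in terms of $n$. Also
$$\det\tilde H=\det(1+\Sigma)\prod_{x<n}j_x.$$

Consider a sequence along which $\min j_x\to\infty$ and $\Sigma$ converges. The normalized jumps tend to zero uniformly. So $((K_x-j_x)/\sqrt{j_x})_x$ converges in law to a centered Gaussian vector with the limiting covariance. The local limit theorem for the Poisson law gives
$$\sup_k\big|\sqrt{2\pi j_x}\,u_x^{-1}\gamma_{k,u_x}(l_x)-e^{-(k-j_x)^2/(2j_x)}\big|\to0.$$
The expectation in (2.4) is therefore $(1+o(1))\det(1+\Sigma)^{-1/2}\prod_xu_x(2\pi j_x)^{-1/2}$. Every sequence with $\min j_x\to\infty$ has a subsequence of this kind, so the estimate is uniform.

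It remains to show that $\det\tilde H=\det H$. Fix $g_b=1$. The Jacobian matrix of $\log g\mapsto(V_x)_{x<n}$ has entries $(-A-V)_{xy}g_y/g_x$, so its determinant is $D$. The Jacobian matrix of $\log u\mapsto(V_x)_{x<n}$ is triangular with diagonal $-u$, so its determinant is $\pm D$. Thus $\log g\mapsto\log u$ has Jacobian determinant $\pm1$, and the two Hessians at the critical point have the same determinant. □

### 3.2. Upper bounds for measurable sets and functionals

**Theorem 3.2 (Exponential moments of the rate function).** *The inequality (1.3) holds for every generator, every $S$ with $n$ sites, every $a\in S$ and every $T>0$. The supremum of its left side over these data is at least $\varepsilon^{-N}$.*

The logarithm of this supremum is thus $N\log(1/\varepsilon)+O(N\varepsilon^{1/3}+\log n)$, with an absolute implied constant.

Before the proof we state the resulting large deviation bounds. For $n\ge2$ and $t\ge N$, put
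$$\mathcal E(t)=N\log\frac{et}N+7N\Big(\frac Nt\Big)^{1/3}+2\log n.$$
Let $\eta=\max_{x\in S}\sum_{y\in S}B_{xy}$, and define
$$\Delta_T=\log\mathbb E_a\big[e^{I(\ell_T)}\mathbf 1_{\{R_T\subseteq S\}}\big].$$
Every measurable functional $F$ satisfies
$$\log\mathbb E_a\big[e^{TF(\ell_T/T)}\mathbf 1_{\{R_T\subseteq S\}}\big]\le T\sup_\mu\,[F(\mu)-I(\mu)]+\Delta_T,$$
with equality for $F=I$. So $\Delta_T$ is the best error term in the Varadhan bound.

**Corollary 3.3.** *Let $n\ge2$.*

*(i) If $\Gamma$ is measurable and $N\le t\le T\inf_\Gamma I$, then*
$$\log\mathbb P_a(\ell_T/T\in\Gamma,\ R_T\subseteq S)\le-t+\mathcal E(t).$$

*(ii) If $\eta T\ge N$, then $\Delta_T\le\mathcal E(\eta T)$. There is a chain with $\eta=1$ for which $\Delta_T\ge\log(T^N/N!)$ for all $T$.*

*(iii) If $A$ is symmetric, then*
$$\Delta_T\le N\log\big(\sqrt e+\sqrt{8\eta T/N}\big)+\log n.$$
*If $A$ is also irreducible on $S$, then $\Delta_T=\frac N2\log T+O(1)$ as $T\to\infty$.*

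Theorem 3.2 needs three lemmas. Let $\Phi(k,m)=k\log(k/m)-k+m$, and note that $\Phi(k,m)\ge(\sqrt k-\sqrt m)^2$. For fixed $\theta\in(0,1)$, define
$$\psi_0(m)=e^{-\theta m}+m^{-1/2},\qquad\psi_1(m)=\frac1m\sup_{k\in[1,\infty)}\sqrt{\frac k{2\pi}}\;e^{-\theta\Phi(k,m)}.$$

**Lemma 3.4.** *(i) For integers $k\ge0$ and $k\ge1$ respectively,*
$$\frac{k^ke^{-k}}{k!}e^{-\theta\Phi(k,m)}\le\psi_0(m),\qquad\frac{k^ke^{-k}}{m\,(k-1)!}e^{-\theta\Phi(k,m)}\le\psi_1(m).$$

*(ii) The functions $\psi_0$ and $\psi_1$ are nonincreasing.*

*(iii) Let $0<\delta\le1$ and $r\ge0$, and put $\Xi=\theta^{-1}+2\sqrt{\pi/\delta}$. Then*
$$\int_0^\infty\psi_0(m)e^{-\delta(\sqrt m-r)^2}dm\le\Xi,\qquad1+\int_0^\infty\psi_1(m)e^{-\delta(\sqrt m-r)^2}dm\le\Xi.$$

**Proof.** (i) For $k\ge1$, Stirling's inequality gives $k^ke^{-k}/k!\le\min\{e^{-1},(2\pi k)^{-1/2}\}$. This proves the second bound. The first is clear if $k=0$ or $k\ge m/(2\pi)$. If $k\ge1$ and $2\theta\sqrt{km}\le1$, its left side is at most
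$$e^{-1-\theta m+2\theta\sqrt{km}}\le e^{-\theta m}.$$
In the remaining case, $k^{-1/2}\le2\theta\sqrt m$ and $\Phi(k,m)\ge m/3$. The left side is then at most
$$\frac{2\theta m\,e^{-\theta m/3}}{\sqrt{2\pi m}}\le\frac{6}{e\sqrt{2\pi m}}\le m^{-1/2}.$$

(ii) Only $\psi_1$ needs an argument. Let $0<c<1$ and $k\ge1$. We need $k'\ge1$ such that
$$\sqrt{k'}e^{-\theta\Phi(k',cm)}\ge c\sqrt k\,e^{-\theta\Phi(k,m)}.$$
If $ck\ge1$, take $k'=ck$ and use the homogeneity of $\Phi$. Otherwise take $k'=1$ and use
$$\Phi(1,cm)=k^{-1}\Phi(k,ckm)\le\Phi(k,m)-\log(ck).$$

(iii) The first bound follows from $\int_0^\infty m^{-1/2}e^{-\delta(\sqrt m-r)^2}dm\le2\sqrt{\pi/\delta}$.

For the second, first let $m<1/e$ and put $s=-\log(em)$. Then $\Phi(k,m)\ge ks$. The supremum of $\sqrt k\,e^{-\theta ks}$ over $k\ge1$ equals $(2e\theta s)^{-1/2}$ if $\theta s\le\frac12$, and $e^{-\theta s}$ otherwise. Its integral over $s>0$ is $2/(\sqrt e\,\theta)$. Hence $\int_0^{1/e}\psi_1\le0.49/\theta$.

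Next, $\sqrt k\,e^{-\theta(\sqrt k-\sqrt m)^2}\le\sqrt m+(2e\theta)^{-1/2}$. Distinguishing the cases $m\le1/\theta$ and $m>1/\theta$, we get
$$\psi_1(m)\le0.6\,m^{-1/2}+\frac{\mathbf 1_{\{m\le1/\theta\}}}{m\sqrt{4\pi e\theta}}.$$
The integral of the last term over $m\ge1/e$ is $\log(e/\theta)/\sqrt{4\pi e\theta}$. This is at most $0.21/\theta$, because $\log y\le2\sqrt y/e$. Altogether, the second expression in (iii) is at most $1+0.7/\theta+1.2\sqrt{\pi/\delta}\le\Xi$. □

The next lemma bounds the density by a product. In it and in the lemma after it, we use the labelling attached to $W$ and write $m_x=\bar u_xl_x$.

**Lemma 3.5.** *Let $W\subseteq R$, and let $l$ be positive on $R$ and zero elsewhere. Then*
$$e^{(1-\theta)I(l)}\rho_W^{(R)}(l)\le w_W\prod_{x\in W\setminus\{b\}}\bar u_x\psi_0(m_x)\prod_{x\in R\setminus W}\bar u_x\psi_1(m_x). \tag{3.3}$$

**Proof.** Fix $u>0$, and put $j_x=u_xl_x$ and $v=\bar u^{\theta}u^{1-\theta}$. Let $c_k(l)$ now denote the coefficients of $\exp\sum_yl_yL_y(z)$. By (2.10),
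$$\rho_W^{(R)}(l)=h_We^{-\langle q,l\rangle}\sum_kc_k(l)v^{-k}\prod_{x\in W\setminus\{b\}}\frac{(v_xl_x)^{k_x}}{k_x!}\prod_{x\in R\setminus W}\frac{(v_xl_x)^{k_x}}{l_x(k_x-1)!}.$$
The sum runs over those $k$ with $k_x\ge1$ on $R\setminus W$ and $k_x=0$ off $R$. Bound each factor in the two products by its supremum over $k_x$. The sum that remains is at most $\exp\sum_yl_yL_y(1/v)$.

The arithmetic–geometric mean inequality, applied to each monomial, gives
$$L_y(1/v)\le\theta L_y(1/\bar u)+(1-\theta)L_y(1/u).$$
Together with (2.2) and $\langle V(\bar u),l\rangle\ge0$, this yields
$$-\langle q,l\rangle+\sum_yl_yL_y(1/v)\le-(1-\theta)\langle V(u),l\rangle-\sum_{x<n}\big(\theta m_x+(1-\theta)j_x\big).$$
At each site $x\in R\setminus\{b\}$ we have
$$(v_xl_x)^ke^{-\theta m_x-(1-\theta)j_x}=(m_x^ke^{-m_x})^\theta(j_x^ke^{-j_x})^{1-\theta}\le k^ke^{-k}e^{-\theta\Phi(k,m_x)}.$$
Now apply Lemma 3.4(i) and the definition of $w_W$. We obtain (3.3) with $\langle V(u),l\rangle$ in place of $I(l)$. The right side does not depend on $u$, so (2.6) completes the proof. □

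The product in (3.3) is not integrable at infinity. The last lemma supplies the missing decay, one coordinate at a time.

**Lemma 3.6.** *For every $\zeta>0$ there are measurable functions $r_x=r_x(l_{x+1},\dots,l_n)\ge0$ such that*
$$I(l)\ge\sum_{x<n}(\sqrt{m_x}-r_x)^2-n\zeta,\qquad l\in[0,\infty)^S.$$

**Proof.** Take $M=-A$ in the proof of Lemma 2.2, so that the pivots are $\bar u$ and $\bar p$. For $g>0$, put
$$Q_x=\sum_{y\ge x}l_y\frac{(M^{(x)}g)_y}{g_y}.$$
Then $Q_1\le I(l)$ and $Q_n=\bar p\,l_n\ge0$.

We choose $g_n=1,g_{n-1},\dots,g_1$ in turn, with $g_x$ depending only on $l_x,\dots,l_n$. Given $g_y$ for $y>x$, set
$$\hat g_x=\bar u_x^{-1}\sum_{y>x}B^{(x)}_{xy}g_y>0,\qquad r_x^2=\hat g_x\sum_{y>x}\frac{l_yB^{(x)}_{yx}}{g_y}.$$
If $g_x=s\hat g_x$, then (2.7) and (2.8) give
$$Q_x-Q_{x+1}=m_x(1-1/s)+r_x^2(1-s).$$
The supremum of this over $s>0$ is $(\sqrt{m_x}-r_x)^2$. Choose $s$, measurably in $(m_x,r_x)$, so as to come within $\zeta$ of the supremum. Summing over $x$ proves the lemma. □

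**Proof of Theorem 3.2.** Put $\delta=\frac12\varepsilon^{4/3}$ and $\theta=\varepsilon-\delta$. Then
$$1\le\Xi\le\frac{1+\varepsilon^{1/3}+2\sqrt{2\pi}\,\varepsilon^{1/3}}\varepsilon\le\frac{1+7\varepsilon^{1/3}}\varepsilon.$$
It suffices to show that each endpoint $b$ contributes at most $n\,\Xi^{N}$ to the left side of (1.3). Deleting sites only lowers this bound, so we may assume (C).

Fix $W$. For $R\supseteq W$, let $f_R(l)$ be $e^{-\delta I(l)}$ times the two products in (3.3). Lemma 3.5 says that
$$e^{(1-\varepsilon)I}\rho_W^{(R)}\le w_Wf_R.$$

We first remove the constraint $\sum_xl_x=T$. By Lemma 3.4(ii) and the homogeneity of $I$, we have $f_R(cl)\ge f_R(l)$ for $0<c\le1$. Hence $J(t)=\int_{\mathcal M_t^+(R)}f_R\,d\sigma_t$ satisfies $J(cT)\ge c^{|R|-1}J(T)$. Integrating over $c$ gives
$$J(T)\le\frac nT\int_0^TJ(t)\,dt\le n\sup_{l_b>0}\int_{(0,\infty)^{R\setminus\{b\}}}f_R(l)\prod_{x\in R\setminus\{b\}}dl_x.$$

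Now insert Lemma 3.6, and integrate in the increasing order of the labels. The integral over $l_x$ is taken with $r_x$ fixed. The factors that remain do not depend on $l_x$. Letting $\zeta\downarrow0$, we find
$$J(T)\le n\prod_{x\in W\setminus\{b\}}\Xi\prod_{x\in R\setminus W}(\Xi-1),$$
by Lemma 3.4(iii). For $x\notin R$ we have simply dropped the nonnegative term $(\sqrt{m_x}-r_x)^2$.

The sum of this bound over all $R$ with $W\subseteq R\subseteq S$ is $n\,\Xi^N$. Summing over $W$ with Proposition 2.4 proves (1.3).

For the lower bound, take the chain $1\to2\to\dots\to n$ with unit rates, started at $1$ and absorbed at $n$. Here $I(l)=l_1+\dots+l_{n-1}$. So $I(\ell_T)=\min(T,\xi)$, where $\xi$ has the Gamma$(N,1)$ law. As $T\to\infty$, the left side of (1.3) tends to $\varepsilon^{-N}$. □

**Proof of Corollary 3.3.** (i) Apply Markov's inequality and (1.3) with $\varepsilon=N/t$.

(ii) Replace each $q_x$ by $\sum_{y\in S}B_{xy}$. This multiplies the density and $e^{I}$ by reciprocal factors, so it does not change $\Delta_T$. After the replacement, $I(\ell_T)\le\eta T$. Now apply (1.3) with $\varepsilon=N/(\eta T)$. For the chain used at the end of the previous proof,
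$$e^{\Delta_T}\ge\mathbb E\big[e^\xi\mathbf 1_{\{\xi\le T\}}\big]=T^N/N!.$$

(iii) Fix a range $R$ with $k+1\ge2$ sites. Apply (3.1) on $R$ with $g=\sqrt l$, so that $\langle V,l\rangle=I(l)$. By (2.2), $u_x\le q_x-V_x=(Bg)_x/g_x$. Since $\|Bg\|_2^2\le\eta^2T$, the arithmetic–geometric mean inequality gives
$$e^{I(l)}\rho^{(R)}_{ab}(l)\le(2e)^{-k/2}\Big(\frac{\eta^2T}k\Big)^{k/4}\sqrt{\frac{l_a}{l_b}}\prod_{x\in R\setminus\{b\}}l_x^{-3/4}.$$

By Dirichlet's integral and the inequality $\Gamma(\frac34)\Gamma(\frac12)\le\Gamma(\frac14)$, the last two factors integrate to at most $T^{k/4}\Gamma(\frac14)^k/\Gamma(1+\frac k4)$. We have $\Gamma(1+y)\ge(y/e)^y$ and $\Gamma(\frac14)^2\le8\sqrt e$. So the pair $(R,b)$ contributes at most
$$(8\eta T/k)^{k/2}\le(8\eta T/N)^{k/2}e^{(N-k)/2}$$
to $e^{\Delta_T}$. The range $\{a\}$ contributes $1$. There are at most $n\binom Nk$ pairs for each $k$, and the binomial theorem gives the upper bound.

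For the lower bound, let $\mu$ range over a closed ball inside the open simplex. The chain on $S$ with rates $B_{xy}\sqrt{\mu_y/\mu_x}$ has invariant law $\mu$. By Chebyshev's inequality, its normalized local times lie within $C/\sqrt T$ of $\mu$ with probability at least $\frac12$, uniformly in $\mu$. With $V=-A\sqrt\mu/\sqrt\mu$, its density with respect to $\mathbb P_a$ is
$$\sqrt{\mu(X_T)/\mu(a)}\;e^{\langle V,\ell_T\rangle}\mathbf 1_{\{R_T\subseteq S\}}\le Ce^{I(\ell_T)}\mathbf 1_{\{R_T\subseteq S\}}.$$
Summing over $cT^{N/2}$ disjoint balls of radius $C/\sqrt T$ gives $e^{\Delta_T}\ge c'T^{N/2}$. □

### 3.3. Rescaled local times

Let $X$ be simple random walk on $\mathbb Z^d$, with rate one along each edge. Fix $L>0$, let $\alpha_T\to\infty$, and put $S_T=[-L\alpha_T,L\alpha_T]^d\cap\mathbb Z^d$. Let $F_T$ be measurable real functions on the probability measures on $S_T$, and define
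$$\chi(\lambda)=\liminf_{T\to\infty}\ \inf_\mu\big[\lambda\alpha_T^2I(\mu)-F_T(\mu)\big].$$
The setting of [3, Theorem 3.7] is the case $F_T(\mu)=F(\alpha_T^d\mu(\lfloor\alpha_T\,\cdot\rfloor))$, and the hypothesis (3.23) there is a lower bound on $\chi(1)$.

**Theorem 3.7.** *(i) Suppose that $\alpha_T\ll T^{1/(d+2)}$, and that $\chi(\lambda_0)>-\infty$ for some $\lambda_0\in[0,1)$. Then*
$$\limsup_{T\to\infty}\frac{\alpha_T^2}T\log\mathbb E_0\Big[\exp\Big\{\frac T{\alpha_T^2}F_T\Big(\frac{\ell_T}T\Big)\Big\}\mathbf 1_{\{R_T\subseteq S_T\}}\Big]\le-\chi(1). \tag{3.4}$$

*(ii) If $\limsup\alpha_T^{d+2}/T>0$, then (3.4) fails for $F_T=\frac12\alpha_T^2I$, although $\chi(\frac12)=0$.*

The condition on $\lambda_0$ is not needed in the smaller range treated in [3]. It holds whenever the $F_T$ are uniformly bounded above. It also holds whenever some multiple $cF_T$ with $c>1$ has $\chi(1)>-\infty$.

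**Proof.** (i) We have $|S_T|=o(T/\alpha_T^2)$. So (1.3) with $\varepsilon=1-\lambda$ bounds the left side of (3.4) by $-\chi(\lambda)$, for every $\lambda\in(\lambda_0,1)$. Concavity of $\chi$ gives
$$\chi(\lambda)\ge\frac{\lambda-\lambda_0}{1-\lambda_0}\chi(1)+\frac{1-\lambda}{1-\lambda_0}\chi(\lambda_0).$$
Now let $\lambda\uparrow1$.

(ii) Let $E_T=\inf_\mu I(\mu)$ be the lowest eigenvalue of $-A$ on $S_T$. Then $\alpha_T^2E_T$ converges to some $E\in(0,\infty)$, and $\chi(1)=E/2$. The principal eigenfunction is maximal at the origin, so
$$\mathbb P_0(R_T\subseteq S_T)\ge e^{-TE_T}. \tag{3.5}$$

Condition on the sequence $\mathcal J$ of sites visited up to time $T$, and assume that it lies in $S_T$. Let $\nu$ be its length, and let $k_x$ be the number of visits to $x$. All holding rates are equal, so $\ell_T/T$ is then Dirichlet distributed with parameters $(k_x)$. Put $\phi(k)=\Gamma(k+\frac12)/\Gamma(k)$ for $k\ge1$, and $\phi(0)=0$. For $x\ne y$,
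$$\mathbb E_0\big[\sqrt{\ell_T(x)\ell_T(y)}\,\big|\,\mathcal J\big]=\frac T\nu\,\phi(k_x)\phi(k_y).$$
The largest eigenvalue of $B$ is $2d-E_T$. Therefore, for large $T$,
$$\mathbb E_0[I(\ell_T)\mid\mathcal J]\ge TE_T+\frac T\nu(2d-E_T)\sum_x\big(k_x-\phi(k_x)^2\big)\ge TE_T+c\,\frac T\nu\,|R_T|. \tag{3.6}$$
The last step uses that $k-\phi(k)^2$ is positive for $k\ge1$ and tends to $\frac14$. The Faber–Krahn inequality on $\mathbb Z^d$ gives a second bound,
$$I(\ell_T)\ge cT|R_T|^{-2/d}. \tag{3.7}$$

Pass to a sequence along which $\alpha_T^{d+2}\ge c_0T$. Choose $C$ so large that $\mathbb P_0(\nu>CT)\le e^{-T}$ for large $T$. Use (3.7) if $|R_T|\le c_1\alpha_T^d$, with $c_1$ small, and use (3.6) otherwise. On $\{\nu\le CT\}$ this gives, for some $c'>0$,
$$\mathbb E_0[I(\ell_T)\mid\mathcal J]\ge TE_T+c'T/\alpha_T^2.$$
By (3.5), the event $\{\nu\le CT\}$ has probability at least $\frac12$ given $\{R_T\subseteq S_T\}$, for large $T$. On its complement we still have $I(\ell_T)\ge TE_T$. Jensen's inequality and (3.5) now show that the left side of (3.4) is at least $-E/2+c'/4>-\chi(1)$. □

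## 4. Discussion

### 4.1. Earlier work

The density of the local times has several earlier descriptions. Good [6] expanded it over the numbers of visits. The formula of [3] grew out of Luttinger's supersymmetric calculus. Huang, Kious, Sidoravicius and Tarrès [8] expanded it, for symmetric rates, over last-exit trees and currents. The expansions in [6, 8] already show that the density is nonnegative. What Theorem 2.1 adds is the triangular structure and its compatibility with the variational formula for $I$.

For a fixed irreducible chain and $l/T$ in a compact subset of the open simplex, Pemmasani [11] obtained the asymptotics of the density with relative error $O(1/T)$. The new point in Theorem 3.1(ii) is uniformity over all generators on $n$ sites.

Several of our tools are borrowed. Eliminating a site is the classical passage to the trace of a Markov chain. Pivots were used as coordinates for random potentials by Sabot, Tarrès and Zeng [12], in the symmetric case. The expansion in Proposition 2.4 is the one behind the law of loop-erased random walk [10, Chapter 9].

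The model for Theorem 3.2 is a theorem of Agrawal [1]; see also [7]. For independent samples from $n$ letters, it bounds the corresponding exponential moment of the empirical relative entropy by $\varepsilon^{-(n-1)}$. Interpolating between the true parameter and the optimal one, as we do in Lemma 3.5, is also the starting point there. We know of no earlier bound of this kind for the local times of general Markov chains.

Becker and König [2] applied the bound of [3] to self-intersection local times. For that particular functional, Castell [4] and Laurent [9] reached larger scales with Gaussian isomorphism theorems. Theorem 3.7(ii) shows that such an extension must use properties of the functional.

### 4.2. The Ray–Knight theorem

Take simple random walk on $\mathbb Z$, and let $S$ be an interval containing $a\le b$. Eliminate the sites from the two ends toward $b$, and let $x'$ be the neighbor of $x$ in the direction of $b$. Then
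$$L_y=\sum_{x:\,x'=y}z_x,\qquad G_a=\prod_{a\le x<b}z_x.$$
For $u\equiv1$, the $K_x$ are independent, and $K_x-\mathbf 1_{\{a\le x<b\}}$ is Poisson with mean $l_{x'}$. The expectation in (2.4) thus factorizes into Poisson mixtures of gamma laws. These are the transition kernels of the discrete Ray–Knight theorem [3, Theorem 4.1]. On a general graph the $K_x$ become dependent, but the triangular dependence on $l$ survives.

### 4.3. An open problem

We conjecture that the left side of (1.3) never exceeds $\varepsilon^{-(n-1)}$. This would make the chain $1\to2\to\dots\to n$ exactly extremal for every $n$ and $\varepsilon$. Theorem 3.2 proves the conjecture up to the factor $n^2(1+7\varepsilon^{1/3})^{n-1}$. Our argument cannot remove this factor, since Lemma 3.5 replaces an average over $k$ by a supremum.
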